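\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\spec}{\mathfrak{S}}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{assA}{Assumption A}
\newtheorem*{lemA}{Lemma A}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf Spectrum of a diffusion operator with a small negative\\[4pt] inclusion at plasmonic and critical contrasts}\\[10pt]
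Claude. Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
We consider the Dirichlet eigenvalues of $-\dv(\sigma^\delta\nabla\,\cdot)$ in a 3D domain, where $\sigma^\delta$ equals a constant $\kappa<0$ in an inclusion of size $\delta$ and equals $1$ elsewhere. Chesnel, Claeys and Nazarov described their behaviour as $\delta\to0$ when $\kappa$ is neither $-1$ nor a plasmonic eigenvalue of the inclusion, and left the plasmonic case open. We treat every $\kappa\neq-1$, and also $\kappa=-1$ when the interface has positive curvature. If the inclusion carries $m$ independent plasmons, exactly $m$ eigenvalues tend to zero. They are positive and behave like $c\,\delta^{2\ell-1}$, where $\ell$ is a multipole order and $c$ is explicit. The other positive eigenvalues tend to those of the problem without inclusion, and we compute the first correction. Every positive eigenvalue is a convergent power series in $\delta$. For the negative eigenvalues, the law $\delta^{-2}\mu$ survives, and we determine the sign and the exact exponential rate of the remainder. We end with explicit examples and with contrasts at distance $O(\delta^2)$ from a plasmonic value.

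\section{Introduction}

Consider two bounded domains $\Om,\Xi\subset\R^3$ with $\mathcal C^\infty$ boundaries, both containing the origin $O$. Set $\Gamma:=\partial\Xi$ and $d:=\operatorname{dist}(O,\partial\Om)$. Fix a contrast $\kappa<0$. For $\delta>0$ so small that $\delta\overline\Xi\subset\Om$, let $\sigma^\delta$ be equal to $\kappa$ in $\delta\Xi$ and to $1$ in the rest of $\Om$. A general pair of values $\sigma_-<0<\sigma_+$ reduces to this one after division by $\sigma_+$. We are concerned with the eigenvalues of the operator in $L^2(\Om)$
\begin{equation}\label{defA}
\begin{array}{|l}
A^\delta u=-\dv(\sigma^\delta\nabla u)\\[3pt]
D(A^\delta):=\{u\in H^1_0(\Om)\;|\;\dv(\sigma^\delta\nabla u)\in L^2(\Om)\}.
\end{array}
\end{equation}
We make a single hypothesis.

\begin{assA}
Either $\kappa\ne-1$, or $\kappa=-1$ and the Gaussian curvature of $\Gamma$ is positive everywhere.
\end{assA}

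\noindent The next result is known (see \cite{BDR} for $\kappa\neq-1$ and \cite{CPP} for $\kappa=-1$). It will be recovered in \S\ref{secNear}.

\begin{proposition}\label{propSA}
Under Assumption A, the operator $A^\delta$ is self-adjoint with compact resolvent. Its eigenvalues, counted with multiplicity, form two unbounded sequences
\[
\dots\le\lambda^\delta_{-2}\le\lambda^\delta_{-1}<0\le\lambda^\delta_1\le\lambda_2^\delta\le\dots
\]
\end{proposition}

\noindent Some geometric condition is needed when $\kappa=-1$. Indeed, a flat piece of interface creates essential spectrum \cite{CPP}, and a cylindrical piece creates a half-line of it \cite{Pan}.

\medskip
The limit $\delta\to0$ was investigated by Chesnel, Claeys and Nazarov \cite{CCN}. Let $\mu_1<\mu_2\le\dots$ be the Dirichlet eigenvalues of $-\Delta$ in $\Om$. Let $\mu_{-1}\ge\mu_{-2}\ge\dots$ be the negative eigenvalues of the near field operator $B^\infty$, which is the analogue of \eqref{defA} in $\R^3$ with the inclusion $\Xi$. Theorems 4.1 and 5.1 of \cite{CCN} state that, for every $\eps\in(0;1)$ and some $\gamma>0$,
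\begin{equation}\label{old}
\lambda_n^\delta=\mu_n+O(\delta^{3/2-\eps}),\qquad \lambda^\delta_{-n}=\delta^{-2}\mu_{-n}+O(e^{-\gamma/\delta}).
\end{equation}
They require $\kappa\ne-1$ and an injectivity hypothesis, which amounts to $\ker B^\infty=\{0\}$. The elements of $\ker B^\infty$ are called \emph{plasmons}. They exist precisely when $\kappa$ corresponds to an eigenvalue of the Neumann--Poincar\'e operator of $\Gamma$, and this happens for infinitely many contrasts (see \cite{KPS}). What becomes of \eqref{old} at such a contrast? This is stated as an open question in \cite[Remark 2.3]{CCN}, and we answer it here. With $m:=\dim\ker B^\infty$, we prove the following under Assumption A.
\begin{itemize}
\item The eigenvalues $\lambda_1^\delta,\dots,\lambda_m^\delta$ tend to zero. A plasmon decaying like $|\xi|^{-\ell-1}$ produces an eigenvalue equivalent to $c\,\delta^{2\ell-1}$, with an explicit $c>0$.
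\item There holds $\lambda^\delta_{m+n}\to\mu_n$, so the first formula of \eqref{old} is false when $m\ge1$. The error is $O(\delta)$ in general. It is $O(\delta^3)$ if no plasmon has a dipole moment, in particular in the setting of \cite{CCN}. We give the coefficient in both cases.
\item For $n\ge1$ and $\delta$ small, $\lambda_n^\delta$ is the sum of a convergent power series in $\delta$, whatever the multiplicities.
\item The difference $\lambda^\delta_{-n}-\delta^{-2}\mu_{-n}$ is positive, and $\delta\log(\lambda^\delta_{-n}-\delta^{-2}\mu_{-n})\to-2d\sqrt{|\mu_{-n}|}$.
\end{itemize}

For inclusions of positive material, the $\delta^3$ correction and its expression through the polarization tensor are classical \cite{AM}, and complete asymptotic expansions are given in \cite{AKLZ}. Analytic dependence on the size of a hole was obtained for simple Neumann eigenvalues in \cite{Lan}. Small plasmonic particles in free space are studied in \cite{AMRZ}. The recent work closest to ours is that of Mantile and Posilicano \cite{MP}, who consider a fixed inclusion in $\R^3$ with $\kappa\ne-1$. For a simple Neumann--Poincar\'e eigenvalue, they show that $0$ is an eigenvalue at the plasmonic contrast. They then follow it, as a negative eigenvalue or as resonances, when the contrast is perturbed. That problem has no outer boundary and no shrinking parameter. To our knowledge, the limit $\delta\to0$ for \eqref{defA} has not been described before at a plasmonic contrast or at $\kappa=-1$.

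\medskip
The analysis of \cite{CCN} rests on a uniform bound for $(A^\delta)^{-1}$, which fails when $m\ge1$. We use instead a Birman--Schwinger equation for $\nabla u$ on the inclusion, followed by a Lyapunov--Schmidt reduction. Both are standard tools. The operator $\Pi_0$ below is the magnetization operator of \cite{FP}, and the same scheme is used for Schr\"odinger operators with scaled potentials \cite{AGHH}. Our sorting of plasmons by their rate of decay is analogous to the sorting of eigenfunctions by their order of vanishing in \cite{ALM}.

\medskip
The article is organized as follows. Section \ref{secLimit} collects what we need about the limit operators and the plasmons. In Section \ref{secRed}, we reduce the search for bounded eigenvalues to a matrix problem which is analytic in $\delta$. We solve this problem in Section \ref{secPos}, and Section \ref{secNeg} deals with the negative spectrum. Section \ref{secEx} contains examples and the case of nearly plasmonic contrasts. The main results are Theorem \ref{thmPos} and Theorem \ref{thmNeg}.

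\section{Limit problems}\label{secLimit}

From now on Assumption A is in force. The letters $C$ and $c_\eps$ denote positive constants independent of $\delta$, and $\spec(\cdot)$ denotes the spectrum. An operator is called real if it commutes with complex conjugation.

\subsection{Far field operator}

Let $A^0$ be the Dirichlet Laplacian $-\Delta$ in $\Om$. Fix $\lambda_0\in\R$ and a real orthonormal basis $v_1,\dots,v_J$ of $\ker(A^0-\lambda_0)$, with $J=0$ if $\lambda_0\notin\spec(A^0)$. The reduced resolvent
\[
G(\lambda):=(A^0-\lambda)^{-1}-\sum_{j=1}^J\frac{(\cdot,v_j)\,v_j}{\lambda_0-\lambda}
\]
is holomorphic near $\lambda_0$ and maps $H^{-1}(\Om)$ to $H^1_0(\Om)$. The fundamental solution $\Psi_\lambda(x):=\cos(\sqrt\lambda\,|x|)/(4\pi|x|)$ of $-\Delta-\lambda$ is entire in $\lambda$.

\begin{lemma}\label{lemGreen}
For $(\lambda,x,y)$ near $(\lambda_0,O,O)$, the kernel of $G(\lambda)$ is $\Psi_\lambda(x-y)+H(\lambda,x,y)$. Here $H$ is holomorphic in a neighbourhood of $(\lambda_0,O,O)$ in $\C^7$, symmetric in $(x,y)$, and real for real arguments.
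\end{lemma}

\begin{proof}
Take $\chi\in\mathcal C_0^\infty(\Om)$ equal to $1$ near $O$. For $y$ near $O$, set $g_y:=[\Delta,\chi]\Psi_\lambda(\cdot-y)$. This function is supported in $\operatorname{supp}\nabla\chi$, away from $O$, so it extends holomorphically in $(\lambda,y)$ with values in $L^2(\Om)$. The distribution $(-\Delta-\lambda)(\chi\Psi_\lambda(\cdot-y))+g_y$ is the Dirac mass at $y$. Hence, for $\lambda\notin\spec(A^0)$, the Green function with pole $y$ is $\chi\Psi_\lambda(\cdot-y)+(A^0-\lambda)^{-1}g_y$. We evaluate the last term at $x$ by means of the Green function with pole $x$. This shows that the kernel of $(A^0-\lambda)^{-1}$ is
\[
\Psi_\lambda(x-y)+\int_\Om\chi\,\Psi_\lambda(\cdot-x)\,g_y+\int_\Om g_y\,G(\lambda)g_x+\sum_{j=1}^J\frac{1}{\lambda_0-\lambda}\int_\Om g_xv_j\int_\Om g_yv_j .
\]
The first two integrals are holomorphic in $(\lambda,x,y)$. So is $\int_\Om g_yv_j$, which equals $v_j(y)$ when $\lambda=\lambda_0$. Subtracting $\sum_j v_j(x)v_j(y)/(\lambda_0-\lambda)$ therefore removes the pole. Symmetry and reality are inherited from the Green function.
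\end{proof}

\subsection{Near field operator}\label{secNear}

We use the variable $\xi=x/\delta$. Let $\sigma^\infty$ equal $\kappa$ in $\Xi$ and $1$ outside. Set $\Xi^\delta:=\delta^{-1}\Om$ for $\delta>0$ and $\Xi^0:=\R^3$. For $\delta\ge0$, define in $L^2(\Xi^\delta)$
\[
\begin{array}{|l}
B^\delta u=-\dv(\sigma^\infty\nabla u)\\[3pt]
D(B^\delta):=\{u\in H^1_0(\Xi^\delta)\;|\;\dv(\sigma^\infty\nabla u)\in L^2(\Xi^\delta)\}.
\end{array}
\]
For $\delta>0$, $B^\delta$ is unitarily equivalent to $\delta^2A^\delta$. For $\delta=0$, it is the near field operator $B^\infty$.

We equip $\cH:=L^2(\Xi)^3$ with its usual norm $\|\cdot\|$ and with the bilinear pairing $\langle F,F'\rangle:=\int_\Xi F\cdot F'$. Symmetry and transposition $^\top$ refer to this pairing. We set
\[
\tau:=\frac1{1-\kappa}\in(0;1),\qquad Y:=\cH\ \text{ if }\kappa\ne-1,\qquad Y:=H^1(\Xi)^3\ \text{ if }\kappa=-1 .
\]
For $F\in\cH$, let $\nabla^*F$ be minus the divergence of the extension of $F$ by zero. Then
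\begin{equation}\label{split}
-\dv(\sigma^\infty\nabla u)=-\Delta u-\nabla^*F\qquad\text{with}\quad F=\tau^{-1}\nabla u|_\Xi .
\end{equation}
For $k\in\C$, put
\[
\Phi_k(\xi):=\frac{e^{-k|\xi|}}{4\pi|\xi|},\qquad u_{k,F}:=\Phi_k*\nabla^*F,\qquad \Pi(k)F:=\nabla u_{k,F}|_\Xi,
\]
and write $\Pi_0:=\Pi(0)$, $L_0:=\tau-\Pi_0$. These operators are bounded and symmetric on $\cH$. Note that $u_{0,F}=O(|\xi|^{-2})$ at infinity and $u_{0,F}\in H^1(\R^3)$.

\begin{lemma}\label{lemPi}
The map $k\mapsto\Pi(k)-\Pi_0$ is entire with values in the compact operators from $\cH$ to $Y$, and $\Pi(k)=\Pi_0-k^2\Pi_1+O(k^3)$ for some $\Pi_1$. For $F$ real and $z=-k^2$ with $k>0$, we have
\begin{equation}\label{deriv}
\langle\Pi_1F,F\rangle=\|u_{0,F}\|^2_{L^2(\R^3)},\qquad \frac{d}{dz}\langle\Pi(k)F,F\rangle=\|u_{k,F}\|^2_{L^2(\R^3)} .
\end{equation}
\end{lemma}

\begin{proof}
The kernel of $\Pi(k)-\Pi_0$ is $-\nabla^2(\Phi_k-\Phi_0)(\xi-\eta)$, and
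\[
\Phi_k-\Phi_0=-\frac k{4\pi}+\sum_{j\ge2}\frac{(-k)^j}{4\pi j!}\,|\xi|^{j-1}.
\]
On a bounded set, the derivatives of order at most $3$ of $|\xi|^{j-1}$, $j\ge2$, are bounded by $C^j|\xi|^{-2}$. Weakly singular kernels define compact operators on $L^2(\Xi)$, and the first assertions follow, with values in $H^1(\Xi)^3$. For $k\ge0$, Plancherel's formula gives
\[
\langle\Pi(k)F,F\rangle=\int_{\R^3}\frac{|\zeta\cdot\hat F(\zeta)|^2}{|\zeta|^2+k^2}\,d\zeta,\qquad
\|u_{k,F}\|^2_{L^2(\R^3)}=\int_{\R^3}\frac{|\zeta\cdot\hat F(\zeta)|^2}{(|\zeta|^2+k^2)^2}\,d\zeta .
\]
This yields \eqref{deriv}, by monotone convergence for the first identity.
\end{proof}

The next proposition is the only place where the curvature of $\Gamma$ plays a role. We equip $X:=\{F\in\cH\;|\;L_0F\in Y\}$ with the graph norm.

\begin{proposition}\label{propFred}
Let $L=L_0+K$, where $K:\cH\to Y$ is compact. Then $L:X\to Y$ is Fredholm of index zero. If $L$ is symmetric, its range consists of the $E\in Y$ such that $\langle E,F\rangle=0$ for all $F\in\ker L$.
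\end{proposition}

\begin{proof}
Let $S\varphi$ be the single layer potential with kernel $\Phi_0$. Its interior normal derivative on $\Gamma$ is $(\frac12+\cK)\varphi$, where $\cK$ is the Neumann--Poincar\'e operator. We use the following fact (see \cite{MR}). The operator $\cK$ is a classical pseudodifferential operator of order $-1$. In the frame of principal directions, its principal symbol is a nonzero real constant times $(k_1\zeta_2^2+k_2\zeta_1^2)/|\zeta|^3$, where $k_1,k_2$ are the principal curvatures.

Put $T:=\tau-\frac12-\cK$. It is elliptic of order $0$ if $\kappa\neq-1$. If $\kappa=-1$, then $\tau=\frac12$ and $k_1k_2>0$, so it is elliptic of order $-1$. Its principal symbol is real. Hence $T:H^{-1/2}(\Gamma)\to H^s(\Gamma)$ is Fredholm of index zero, with $s=-1/2$ in the first case and $s=1/2$ in the second.

Let $E\in Y$. Write $E=\nabla\phi+E'$ with $\phi\in H^1_0(\Xi)$ and $\dv E'=0$ in $\Xi$. Then $E'\cdot n\in H^s(\Gamma)$, where $n$ is the outward normal; when $\kappa=-1$ this holds because $\phi\in H^2(\Xi)$. We have $L_0\nabla\phi=(\tau-1)\nabla\phi$. If $T\varphi=E'\cdot n$, the field $F':=\tau^{-1}(E'+\nabla S\varphi)$ is divergence free in $\Xi$ and satisfies $F'\cdot n=\varphi$. Thus $u_{0,F'}=S\varphi$ and $L_0F'=E'$. This proves that $L_0(X)$ has codimension at most $\dim\ker T$ in $Y$.

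Next, suppose $L_0F=0$. Taking the divergence in $\Xi$ gives $(\tau-1)\dv F=0$. Hence $F=\tau^{-1}\nabla S\varphi$ with $\varphi=F\cdot n\in\ker T$. Together with the previous construction for $E=0$, this gives $\dim\ker L_0=\dim\ker T$. By symmetry, $L_0(X)$ lies in the annihilator of $\ker L_0$ in $Y$. This annihilator has codimension $\dim\ker L_0$ because $Y$ is dense in $\cH$. So $L_0:X\to Y$ is Fredholm of index zero, and so is $L$. The same count of dimensions gives the last assertion.
\end{proof}

Let $z=-k^2$ with $\re k>0$; when $\delta>0$ we also allow $k=0$. Let $G^\delta(z)$ be the inverse of $-\Delta-z:H^1_0(\Xi^\delta)\to H^{-1}(\Xi^\delta)$. Extending by zero, set
\[
h_F:=u_{k,F}-G^\delta(z)\nabla^*F,\qquad \Theta^\delta(z)F:=\nabla h_F|_\Xi,\qquad \cL^\delta(z):=\tau-\Pi(k)+\Theta^\delta(z).
\]
The function $h_F$ equals $u_{k,F}$ outside $\Xi^\delta$ and solves $(-\Delta+k^2)h_F=0$ in $\Xi^\delta$. Hence $\Theta^\delta(z):\cH\to Y$ is compact, and $\Theta^0(z)=0$. Moreover,
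\begin{equation}\label{energy}
\langle\Theta^\delta(z)F,F'\rangle=\int_{\R^3}\big(\nabla h_F\cdot\nabla u_{k,F'}+k^2h_Fu_{k,F'}\big)=\int_{\R^3}\big(\nabla h_F\cdot\nabla h_{F'}+k^2h_Fh_{F'}\big),
\end{equation}
because $u_{k,F'}-h_{F'}\in H^1_0(\Xi^\delta)$.

\begin{proposition}\label{propBS}
For $\delta\ge0$, the operator $B^\delta$ is self-adjoint and unbounded from above and from below. For $z<0$, the map $u\mapsto\tau^{-1}\nabla u|_\Xi$ is an isomorphism from $\ker(B^\delta-z)$ onto $\ker\cL^\delta(z)$, and $z\notin\spec(B^\delta)$ if these kernels are trivial.
\end{proposition}

\begin{proof}
Let $z\notin[0;+\infty)$ and $f\in L^2(\Xi^\delta)$. By \eqref{split}, the solutions of $(B^\delta-z)u=f$ correspond bijectively to those of
\[
\cL^\delta(z)F=\nabla G^\delta(z)f|_\Xi
\]
through $F=\tau^{-1}\nabla u|_\Xi$ and $u=G^\delta(z)(f+\nabla^*F)$. The right-hand side belongs to $Y$ by interior regularity. By Proposition \ref{propFred}, $B^\delta-z$ is therefore onto as soon as it is injective. Since $B^\delta$ is densely defined and symmetric, this applies to $z=\pm i$, so $B^\delta$ is self-adjoint. Rapidly oscillating test functions supported in $\Xi$, or in $\Xi^\delta\setminus\overline\Xi$, show that it is unbounded in both directions.
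\end{proof}

\noindent Proposition \ref{propSA} follows, because $H^1_0(\Om)$ is compactly embedded in $L^2(\Om)$. We shall also need unique continuation.

\begin{lemma}\label{lemUC}
An element of $\ker(B^\infty-z)$ which vanishes outside a ball is zero.
\end{lemma}

\begin{proof}
Such a function $u$ is analytic off $\Gamma$. Consider a small neighbourhood of a point of $\Gamma$ which $\Gamma$ divides into two connected parts. If $u$ vanishes on one part, it solves $-\varsigma\Delta u=zu$ in the whole neighbourhood, where $\varsigma$ is the value of $\sigma^\infty$ on the other part. So it is analytic there, and vanishes. Consequently, the nonempty open set of points near which $u=0$ is also closed.
\end{proof}

\subsection{Plasmons}\label{secPlas}

Set $\cN:=\ker B^\infty$. By \eqref{split} and Liouville's theorem, any $H^1_{\rm loc}$ solution of $\dv(\sigma^\infty\nabla w)=0$ tending to zero at infinity is of the form $w=u_{0,F}$, with $F=\tau^{-1}\nabla w|_\Xi\in\ker L_0$. Conversely, $u_{0,F}\in\cN$ for every $F\in\ker L_0$. Thus $m:=\dim\cN=\dim\ker L_0$ is finite, and Assumption 1 of \cite{CCN} means $m=0$.

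Expanding $\Phi_0(\xi-\eta)$ in powers of $\eta$, we obtain for $w\in\cN$ and $|\xi|$ large
\begin{equation}\label{multipole}
w(\xi)=\sum_{\ell\ge1}Z_\ell[w](\xi),\qquad Z_1[w](\xi)=\frac{p(w)\cdot\xi}{4\pi|\xi|^3},\qquad p(w):=(1-\kappa)\int_\Xi\nabla w .
\end{equation}
The multipole $Z_\ell[w]$ is harmonic in $\R^3\setminus\{O\}$ and homogeneous of degree $-\ell-1$. We call $p(w)$ the dipole moment of $w$. Define
\[
\cN_\ell:=\{w\in\cN\;|\;Z_j[w]=0\text{ for }j<\ell\},\qquad \cM_\ell:=\cN_\ell\ominus\cN_{\ell+1},
\]
the orthogonal complement being taken in $L^2(\R^3)$. Lemma \ref{lemUC} gives $\bigcap_\ell\cN_\ell=\{0\}$, so $\cN=\bigoplus_{\ell\ge1}\cM_\ell$. The map $Z_\ell$ is injective on $\cM_\ell$. We fix a real orthonormal basis $w_1,\dots,w_m$ of $\cN$ with $w_i\in\cM_{\ell_i}$ and $\ell_1\le\dots\le\ell_m$, and we set
\[
F_i:=\tau^{-1}\nabla w_i|_\Xi,\qquad p_i:=p(w_i)=\int_\Xi F_i .
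\]

The domain $\Om$ enters through the following energy. For $Z$ real and smooth on $\R^3\setminus\Om$ with square integrable gradient, let $\hat Z$ be its extension by a harmonic function in $\Om$, and put $\cE(Z):=\int_{\R^3}|\nabla\hat Z|^2$. We write $\cE(\cdot,\cdot)$ for the associated bilinear form. It is positive definite on finite sums of multipoles. For real $w\in\cM_\ell$, define
\begin{equation}\label{defq}
q_\ell(w):=\min\Big\{\cE\Big(Z_\ell[w]+\sum_{j<\ell}Z_j[w^{(j)}]\Big)\;\Big|\;w^{(j)}\in\cM_j\text{ real}\Big\}.
\end{equation}
Multipoles of different degrees are linearly independent, so $q_\ell$ is a positive definite quadratic form. Its eigenvalues are taken with respect to the norm of $L^2(\R^3)$.

Finally, suppose that $\cM_1=\{0\}$, that is, $p_i=0$ for all $i$. By Proposition \ref{propFred}, the equation $L_0F_e=e$ is then solvable for every constant vector $e$, and
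\begin{equation}\label{defM}
\mathsf Me:=-\int_\Xi F_e
\end{equation}
does not depend on the choice of $F_e$. The symmetric matrix $\mathsf M$ is the usual polarization tensor. Indeed, $U=e\cdot\xi+u_{0,F_e}$ solves $\dv(\sigma^\infty\nabla U)=0$, and $\mathsf Me=(\kappa-1)\int_\Xi\nabla U$.

\section{Reduction to a matrix problem}\label{secRed}

\subsection{The source term problem on the inclusion}

We begin with the Lyapunov--Schmidt reduction, in a form that covers $\kappa=-1$. Let $L=L_0+K$ be real and symmetric, with $K:\cH\to Y$ compact. Set $\nu:=\dim\ker L$, and let $P:\C^\nu\to\ker L$ be a real isomorphism.

\begin{lemma}\label{lemLS}
There is a bounded real symmetric operator $R_0:Y\to\cH$ such that $LR_0E=E$ whenever $P^\top E=0$. Let $V:\cH\to Y$ be symmetric with $\|R_0V\|\le1/2$, and set $R:=(\Id-R_0V)^{-1}R_0$. Then $R$ is symmetric. For $E\in Y$, the formula $F=Pa+R(VPa+E)$ defines a bijection between the solutions $F\in\cH$ of $(L-V)F=E$ and the solutions $a\in\C^\nu$ of
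\[
P^\top(V+VRV)Pa+P^\top(\Id+VR)E=0 .
\]
\end{lemma}

\begin{proof}
Since $Y$ is dense in $\cH$, there is a real linear map $\tilde P:\C^\nu\to Y$ with $P^\top\tilde P=\Id$. By Proposition \ref{propFred}, for $E\in Y$ there is a unique $F=:R_0E$ such that $LF=E-\tilde PP^\top E$ and $\tilde P^\top F=0$. It depends continuously on $E$. The identity $\langle R_0E,E'\rangle=\langle R_0E,LR_0E'\rangle$ shows that $R_0$ is symmetric, and so is $R=\sum_{j\ge0}(R_0V)^jR_0$.

Now $LF=VF+E$ holds if and only if $P^\top(VF+E)=0$ and $F=Pa+R_0(VF+E)$ for some $a$, which must be $\tilde P^\top F$. The second relation is equivalent to $F=Pa+R(VPa+E)$. We insert it in the first.
\end{proof}

\subsection{The reduced problem for bounded eigenvalues}

Fix $\lambda_0\in\R$, and let $v_1,\dots,v_J$ and $H$ be as in Lemma \ref{lemGreen}. Let $\mathsf H(\delta,\lambda)$ be the integral operator on $\Xi$ with kernel $(\nabla_x\nabla_y^\top H)(\lambda,\delta\xi,\delta\eta)$. With $k^2=-\lambda$, set
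\[
W(\delta,\lambda):=\frac{\Pi(\delta k)+\Pi(-\delta k)-2\Pi_0}{2\delta^2}+\delta\,\mathsf H(\delta,\lambda),\qquad
(Q(\delta)c)(\xi):=\sum_{j=1}^Jc_j(\nabla v_j)(\delta\xi).
\]
By Lemmas \ref{lemGreen} and \ref{lemPi}, $W:\cH\to Y$ and $Q:\C^J\to Y$ are holomorphic for $(\delta,\lambda)$ in a complex neighbourhood of $(0,\lambda_0)$, and real for real arguments. Moreover, $W$ is symmetric and $W=\lambda\Pi_1+O(\delta)$.

We apply Lemma \ref{lemLS} with $L=L_0$, $Pa=\sum_ia_iF_i$ and $V=\delta^2W$. Then $R=R_0+O(\delta^2)$ is holomorphic too, and $P^\top\Pi_1P=\Id$ by \eqref{deriv}. The following matrices are therefore holomorphic near $(0,\lambda_0)$ and real for real arguments:
\begin{equation}\label{blocks}
\begin{aligned}
N_{11}&:=P^\top(W+\delta^2WRW)P=\lambda\,\Id+O(\delta),\\
N_{12}&:=P^\top(\Id+\delta^2WR)Q=P^\top Q(\delta)+O(\delta^2),\\
N_{22}&:=(\lambda-\lambda_0)\Id+\delta^3Q^\top RQ .
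\end{aligned}
\end{equation}
The matrices $N_{11}$ and $N_{22}$ are symmetric, of sizes $m$ and $J$.

\begin{proposition}\label{propRed}
For $\lambda$ in a fixed neighbourhood of $\lambda_0$ and $\delta>0$ small enough,
\begin{equation}\label{matrix}
\dim\ker(A^\delta-\lambda)=\dim\ker\begin{pmatrix}N_{11}&\delta^{1/2}N_{12}\\ \delta^{1/2}N_{12}^\top&N_{22}\end{pmatrix}.
\end{equation}
\end{proposition}

\begin{proof}
For $u\in H^1_0(\Om)$, set $F(\xi):=\delta^{3/2}\tau^{-1}(\nabla u)(\delta\xi)$ for $\xi\in\Xi$, and $c_j:=\int_\Om uv_j$. Extend $F$ by zero and let $f:=-\dv_x(\delta^{-3/2}F(x/\delta))$. The equation $A^\delta u=\lambda u$ reads $(-\Delta-\lambda)u=f$. This is equivalent to
\[
u=\sum_jc_jv_j+G(\lambda)f,\qquad(\lambda_0-\lambda)c=\delta^{3/2}Q^\top F .
\]
We take the gradient of the first relation on $\delta\Xi$ and rescale it. Since $\Psi_\lambda=\frac12(\Phi_k+\Phi_{-k})$, Lemma \ref{lemGreen} gives $\tau F=\delta^{3/2}Qc+(\Pi_0+\delta^2W)F$. Hence $(F,c)$ solves
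\begin{equation}\label{system}
(L_0-\delta^2W)F=\delta^{3/2}Qc,\qquad(\lambda-\lambda_0)c+\delta^{3/2}Q^\top F=0 .
\end{equation}
Conversely, if $(F,c)$ solves \eqref{system}, then $u:=\sum_jc_jv_j+G(\lambda)f$ lies in $\ker(A^\delta-\lambda)$ and gives back $(F,c)$.

We now use Lemma \ref{lemLS} with $E=\delta^{3/2}Qc$, writing $\delta^{-1}a$ in place of $a$. The first equation of \eqref{system} is equivalent to
\[
F=\delta^{-1}Pa+R(\delta WPa+\delta^{3/2}Qc),\qquad N_{11}a+\delta^{1/2}N_{12}c=0 .
\]
With this expression of $F$, the second equation becomes $\delta^{1/2}N_{12}^\top a+N_{22}c=0$.
\end{proof}

\section{Study of the positive spectrum}\label{secPos}

We can now state and prove the first main result. We use the notation of \S\ref{secPlas}.

\begin{theorem}\label{thmPos}
Suppose that Assumption A holds. For every $\Lambda>0$, the set $\spec(A^\delta)\cap[-\Lambda;0]$ is empty when $\delta$ is small enough. For every $n\ge1$, the map $\delta\mapsto\lambda_n^\delta$ coincides, for small $\delta>0$, with a function analytic in a neighbourhood of $\delta=0$. Moreover, the following assertions hold.
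\begin{enumerate}
\item[(i)] The eigenvalues $\lambda_1^\delta,\dots,\lambda_m^\delta$ are, up to their order, of the form
\begin{equation}\label{small}
c\,\delta^{2\ell-1}\,(1+O(\delta)),
\end{equation}
where $\ell\ge1$ and $c>0$ runs through the $\dim\cM_\ell$ eigenvalues of the form $q_\ell$ in \eqref{defq}.
\item[(ii)] Let $\mu=\mu_n=\dots=\mu_{n+J-1}$ be an eigenvalue of $A^0$ of multiplicity $J$, with real orthonormal eigenfunctions $v_1,\dots,v_J$. Let $b$ be the $m\times J$ matrix with entries $b_{ij}=p_i\cdot\nabla v_j(O)$, and let $0\le\alpha_1\le\dots\le\alpha_J$ be the eigenvalues of $\mu^{-1}b^\top b$. Then
\[
\lambda^\delta_{m+n+j-1}=\mu+\alpha_j\,\delta+O(\delta^2),\qquad j=1,\dots,J .
\]
\item[(iii)] Suppose in addition that $\cM_1=\{0\}$, which is the case if $m=0$. Set $b'_{ij}:=\int_\Xi F_i(\xi)\cdot\nabla^2v_j(O)\xi\,d\xi$, and let $\beta_1\le\dots\le\beta_J$ be the eigenvalues of
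\[
\big(\mathsf M\nabla v_j(O)\cdot\nabla v_{j'}(O)\big)_{j,j'}+\mu^{-1}\,b'^{\top}b' .
\]
Then
\[
\lambda^\delta_{m+n+j-1}=\mu+\beta_j\,\delta^3+O(\delta^4),\qquad j=1,\dots,J .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1: eigenvalues near $\lambda_0\neq0$.} By \eqref{blocks}, $N_{11}$ is invertible near $(0,\lambda_0)$. So the dimension in \eqref{matrix} is that of the kernel of the $J\times J$ matrix
\[
N(\delta,\lambda):=N_{22}-\delta N_{12}^\top N_{11}^{-1}N_{12}.
\]
If $J=0$, a fixed neighbourhood of $\lambda_0$ is free of spectrum for small $\delta$. Otherwise, write $\mu=\lambda_0$. The matrix $N$ is holomorphic and satisfies $N(0,\lambda)=(\lambda-\mu)\Id$. By Lemma A in the appendix, a fixed neighbourhood of $\mu$ contains exactly $J$ eigenvalues of $A^\delta$, and they are analytic in $\delta$. Their differences with $\mu$ are the eigenvalues of $-N(\delta,\mu)$, each multiplied by a factor $1+O(\delta)$. Since $P^\top Q(0)=b$, we have
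\[
-N(\delta,\mu)=\delta\mu^{-1}b^\top b+O(\delta^2).
\]
If $\cM_1=\{0\}$, then $b=0$ and $N_{12}=\delta b'+O(\delta^2)$. In this case
\[
-N(\delta,\mu)=\delta^3\big(-Q(0)^\top R_0Q(0)+\mu^{-1}b'^{\top}b'\big)+O(\delta^4),
\]
and $-\langle R_0e,e'\rangle=\mathsf Me\cdot e'$ for constant vectors $e,e'$, by \eqref{defM}. We thus obtain the expansions in (ii) and (iii), except for the numbering of the eigenvalues.

\medskip\noindent
\textbf{Step 2: eigenvalues near $0$.} For $\lambda_0=0$ we have $J=0$, and the matrix in \eqref{matrix} is $N_{11}$. By Lemma A, a fixed neighbourhood of $0$ contains exactly $m$ eigenvalues of $A^\delta$. They are analytic in $\delta$, and they equal the eigenvalues of $-N_{11}(\delta,0)$ up to factors $1+O(\delta)$.

The operator $\Pi_0+\delta^2W(\delta,0)$ is the map $F\mapsto\nabla G^\delta(0)\nabla^*F|_\Xi$. Hence $\delta^2W(\delta,0)=-\Theta$, where $\Theta:=\Theta^\delta(0)$, and
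\begin{equation}\label{N0}
-N_{11}(\delta,0)=\delta^{-2}P^\top(\Theta-\Theta R\Theta)P .
\end{equation}
Put $Z^i:=Z_{\ell_i}[w_i]$. By \eqref{multipole}, for $|x|\ge d/2$,
\[
w_i(x/\delta)=\delta^{\ell_i+1}\big(Z^i(x)+r_i(x)\big),\qquad |r_i(x)|+|x|\,|\nabla r_i(x)|\le C\delta|x|^{-3}.
\]
Dirichlet's principle gives $\cE(r_i)=O(\delta^2)$. Since $h_{F_i}(\xi)=\delta^{\ell_i+1}(\hat Z^i+\hat r_i)(\delta\xi)$, formula \eqref{energy} yields
\[
\langle\Theta F_i,F_j\rangle=\delta^{\ell_i+\ell_j+1}\big(\cE(Z^i,Z^j)+O(\delta)\big).
\]
By the maximum principle, the harmonic function $h_{F_i}$ is $O(\delta^{\ell_i+1})$ in the ball of radius $d/\delta$. Interior estimates then give $\|\Theta F_i\|_Y=O(\delta^{\ell_i+2})$, so that $\langle R\Theta F_i,\Theta F_j\rangle=O(\delta^{\ell_i+\ell_j+4})$. With $D:=\diag(\delta^{\ell_i})$ and $q:=(\cE(Z^i,Z^j))_{i,j}$, formula \eqref{N0} becomes
\[
-N_{11}(\delta,0)=\delta^{-1}D\,(q+O(\delta))\,D .
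\]
The $Z^i$ are linearly independent, so $q$ is positive definite. Therefore $-N_{11}(\delta,0)$ lies between $(1-C\delta)\delta^{-1}DqD$ and $(1+C\delta)\delta^{-1}DqD$ in the sense of quadratic forms.

Now group the indices according to the value of $\ell_i$ and complete the squares, starting with the lowest order. We get $q=U^\top\tilde q\,U$, where $U$ is block upper triangular with identity diagonal blocks, and $\tilde q$ is block diagonal. The blocks of $\tilde q$ are the successive Schur complements of $q$, that is, the matrices of the forms \eqref{defq}. Hence
\[
DqD=(D^{-1}UD)^\top(D\tilde qD)(D^{-1}UD).
\]
The entries of $D^{-1}UD$ are $\delta^{\ell_j-\ell_i}U_{ij}$, so $D^{-1}UD=\Id+O(\delta)$. By the min--max principle, the eigenvalues of $-N_{11}(\delta,0)$ equal those of $\delta^{-1}D\tilde qD$ up to factors $1+O(\delta)$. This gives \eqref{small}. In particular, these $m$ eigenvalues are strictly positive.

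\medskip\noindent
\textbf{Step 3: numbering.} Let $\Lambda>0$ with $\Lambda\notin\spec(A^0)$. Cover $[-\Lambda;\Lambda]$ by finitely many of the neighbourhoods found above. For small $\delta$, the spectrum of $A^\delta$ in this interval consists exactly of $m$ positive eigenvalues tending to $0$ and, for each eigenvalue $\mu<\Lambda$ of $A^0$ of multiplicity $J$, of $J$ eigenvalues tending to $\mu$. This gives the first assertion of the theorem and the indices in (i)--(iii).
\end{proof}

\begin{remark}
If $m\ge1$, then $A^\delta$ is still invertible for small $\delta$, but $\|(A^\delta)^{-1}\|=1/\lambda_1^\delta$ grows exactly like $\delta^{1-2\ell_m}$. Observe also that the minimum in \eqref{defq} couples each plasmon with those of lower order through $\partial\Om$.
\end{remark}

\section{Study of the negative spectrum}\label{secNeg}

We now work with $B^\delta$, whose eigenvalues are the numbers $\delta^2\lambda^\delta_{\pm n}$. By Proposition \ref{propBS}, the comparison with $B^\infty$ reduces to estimates on $\Theta^\delta$.

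\subsection{Influence of the outer boundary}

\begin{lemma}\label{lemTheta}
Write $z=-k^2$ with $\re k>0$. For small $\delta>0$, the following estimates hold.
\begin{enumerate}
\item[(a)] Uniformly for $k\in(0;1]$, we have $\|\Theta^\delta(z)\|_{\cH\to Y}\le C\delta^2$.
\item[(b)] Uniformly for $z$ in a compact subset of $\{\re z<0\}$, we have $\|\Theta^\delta(z)\|_{\cH\to Y}\le Ce^{-d\re k/\delta}$. If moreover $z$ is real, then $\|\Theta^\delta(z)\|_{\cH\to\cH}\le Ce^{-2dk/\delta}$.
\item[(c)] For fixed $z<0$ and $\eps>0$, we have $\langle\Theta^\delta(z)F,F\rangle\ge c_\eps e^{-2(d+\eps)k/\delta}\|F\|^2$ for all real $F\in\ker\cL^0(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $k>0$ we have $|\nabla\Phi_k(\xi)|\le(4\pi|\xi|^2)^{-1}$. Hence $|u_{k,F}|\le C\delta^2\|F\|$ on $\partial\Xi^\delta$. By the maximum principle, $h_F$ satisfies the same bound in $\Xi^\delta$. We conclude with interior estimates near $\overline\Xi$.

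(b) For large $|\xi|$, we have $|u_{k,F}|+|\nabla u_{k,F}|\le C|\xi|^{-1}e^{-|\xi|\re k}\|F\|$. Let $\chi$ be a cut-off function, bounded together with its gradient uniformly in $\delta$, equal to $0$ for $|\xi|\le d/\delta-1$ and to $1$ for $|\xi|\ge d/\delta$. Then $h_F-\chi u_{k,F}\in H^1_0(\Xi^\delta)$. Since $-\Delta+k^2$ is uniformly coercive,
\[
\|h_F\|_{H^1(\R^3)}\le C\|\chi u_{k,F}\|_{H^1(\R^3)}\le Ce^{-d\re k/\delta}\|F\| .
\]
The first bound follows from interior estimates, and the second one from \eqref{energy}.

(c) As $r\to+\infty$, uniformly for $\theta$ on the unit sphere,
\[
u_{k,F}(r\theta)=\frac{e^{-kr}}{4\pi r}\big(u_F^\infty(\theta)+O(r^{-1}\|F\|)\big),\qquad u_F^\infty(\theta):=k\int_\Xi e^{k\theta\cdot\eta}\,\theta\cdot F(\eta)\,d\eta .
\]
Let $F\in\ker\cL^0(z)$, so that $u_{k,F}\in\ker(B^\infty-z)$. Suppose that $u_F^\infty=0$ on a nonempty open subset $\omega$ of the sphere. By analyticity, $u_F^\infty=0$ everywhere. For large $r$, each coefficient of $u_{k,F}$ on the spherical harmonics is a multiple of a modified spherical Bessel function equivalent to $e^{-kr}/r$. So all these coefficients vanish, and $F=0$ by Lemma \ref{lemUC}. Thus $F\mapsto\|u_F^\infty\|_{L^2(\omega)}$ is a norm on the finite dimensional space $\ker\cL^0(z)$.

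Near a point of $\partial\Om$ closest to $O$, choose $\omega$ and $d\le r_1<r_2\le d+\eps$ such that $\{r\theta\;|\;\theta\in\omega,\ r_1<r<r_2\}$ does not meet $\Om$. Since $h_F=u_{k,F}$ outside $\Xi^\delta$, formula \eqref{energy} gives, for small $\delta$,
\[
\langle\Theta^\delta(z)F,F\rangle\ge k^2\int_{r_1/\delta}^{r_2/\delta}\!\int_\omega|u_{k,F}(r\theta)|^2\,r^2\,d\theta\,dr\ge c_\eps e^{-2(d+\eps)k/\delta}\|F\|^2 .\qedhere
\]
\end{proof}

\subsection{Location of the eigenvalues}

We first exclude eigenvalues at intermediate scales. This step uses Theorem \ref{thmPos}.

\begin{proposition}\label{propGap}
There is $k_0>0$ such that neither $B^\infty$ nor $B^\delta$, for small $\delta>0$, has spectrum in $[-k_0^2;0)$.
\end{proposition}

\begin{proof}
Let $0<k\le k_0\le1$ and $0\le\delta\le k_0k$. By Lemmas \ref{lemPi} and \ref{lemTheta}(a), we have $\cL^\delta(-k^2)=L_0-V$ with
\[
V=\Pi(k)-\Pi_0-\Theta^\delta(-k^2)=-k^2(\Pi_1+O(k_0))
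\]
as operators from $\cH$ to $Y$. With $P$ as in \eqref{blocks}, we get $P^\top(V+VRV)P=-k^2(\Id+O(k_0))$. This matrix is invertible if $k_0$ is small enough. By Lemma \ref{lemLS} and Proposition \ref{propBS}, $-k^2\notin\spec(B^\delta)$. This settles the case of $B^\infty$, and the interval $[-k_0^2;-\delta^2k_0^{-2}]$ for $B^\delta$. The remaining interval corresponds to $\spec(A^\delta)\cap(-k_0^{-2};0)$, which is empty for small $\delta$ by Theorem \ref{thmPos}.
\end{proof}

\begin{proposition}\label{propLoc}
Let $\mu=-k^2$ with $k>0$, and let $J:=\dim\ker(B^\infty-\mu)\ge0$. There is $\eta>0$ such that $I:=[\mu-\eta;\mu+\eta]$ contains no point of $\spec(B^\infty)\setminus\{\mu\}$ and, for small $\delta>0$, exactly $J$ eigenvalues of $B^\delta$. For every $\eps>0$ and small $\delta$, each of these eigenvalues $z$ satisfies
\[
c_\eps e^{-2(d+\eps)k/\delta}\le z-\mu\le Ce^{-2dk/\delta}.
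\]
\end{proposition}

\begin{proof}
Let $u_1,\dots,u_J$ be a real orthonormal basis of $\ker(B^\infty-\mu)$. We apply Lemma \ref{lemLS} with
\[
L=\cL^0(\mu),\qquad Pa=\tau^{-1}\sum_ja_j\nabla u_j|_\Xi,\qquad V(z)=\Pi(\sqrt{-z})-\Pi(k)-\Theta^\delta(z),
\]
so that $L-V(z)=\cL^\delta(z)$. By Lemma \ref{lemTheta}(b), the holomorphic function $z\mapsto\Theta^\delta(z)$ tends to zero uniformly on a complex disc centred at $\mu$ as $\delta\to0$. By Cauchy's formula, so does its derivative on a smaller disc. Hence, for small $\eta$ and $\delta\ge0$, the multiplicity of $z\in I$ as an eigenvalue of $B^\delta$ is $\dim\ker N(z)$, where $N:=P^\top(V+VRV)P$.

By \eqref{deriv}, the derivative of $P^\top\Pi(\sqrt{-z})P$ at $z=\mu$ is the identity. So $\|N'(z)-\Id\|\le1/2$ on $I$ when $\eta$ and $\delta$ are small. Moreover, with $\Theta:=\Theta^\delta(\mu)$,
\[
-N(\mu)=P^\top\Theta P-P^\top\Theta R\Theta P .
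\]
For $\delta=0$ this matrix is zero. For $\delta>0$, the last term is bounded by
\[
C\|\Theta\|_{\cH\to\cH}\|\Theta\|_{\cH\to Y}\le Ce^{-3dk/\delta}.
\]
We may assume $\eps<d/2$. By Lemma \ref{lemTheta}(b) and (c), the eigenvalues of $-N(\mu)$ then lie between $c_\eps e^{-2(d+\eps)k/\delta}$ and $Ce^{-2dk/\delta}$. The first part of Lemma A gives the result, both for $\delta=0$ and for $\delta>0$.
\end{proof}

\subsection{Conclusion}

Propositions \ref{propBS}, \ref{propGap} and \ref{propLoc} show that the negative spectrum of $B^\infty$ is a sequence $0>\mu_{-1}\ge\mu_{-2}\ge\dots$ of eigenvalues of finite multiplicity tending to $-\infty$. This was known for $\kappa\ne-1$ \cite{CCN}. We arrive at the second main result.

\begin{theorem}\label{thmNeg}
Suppose that Assumption A holds. For every $n\ge1$ and $\eps>0$, there are constants $c_\eps,C,\delta_0>0$ such that
\[
c_\eps\exp\Big(-\frac{2(d+\eps)\sqrt{|\mu_{-n}|}}\delta\Big)\le\lambda^\delta_{-n}-\delta^{-2}\mu_{-n}\le\frac C{\delta^{2}}\exp\Big(-\frac{2d\sqrt{|\mu_{-n}|}}\delta\Big),\qquad\forall\delta\in(0;\delta_0].
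\]
\end{theorem}

\begin{proof}
Pick $z_*<\mu_{-n}$ outside $\spec(B^\infty)$. By Proposition \ref{propGap}, the eigenvalues of $B^\delta$ in $[z_*;0)$ lie in $[z_*;-k_0^2]$. Cover this compact set by the interiors of finitely many intervals given by Proposition \ref{propLoc}. For small $\delta$, we find in $[z_*;0)$ exactly $J$ eigenvalues of $B^\delta$ tending to each eigenvalue of $B^\infty$ of multiplicity $J$, and no others. So $\delta^2\lambda^\delta_{-n}$ is one of those tending to $\mu_{-n}$. We divide the estimate of Proposition \ref{propLoc} by $\delta^2$.
\end{proof}

\section{Examples and nearly plasmonic contrasts}\label{secEx}

\subsection{Concentric balls}

Let $\Xi$ and $\Om$ be the balls centred at $O$ of radii $1$ and $d$. By separation of variables, $m\ge1$ if and only if $\kappa=-(\ell+1)/\ell$ for some integer $\ell\ge1$. In that case $\cN=\cM_\ell$ has dimension $2\ell+1$. It is spanned by the functions $w$ equal to $r^\ell\mathcal Y$ for $r<1$ and to $r^{-\ell-1}\mathcal Y$ for $r>1$, where $\mathcal Y$ is a normalized real spherical harmonic of degree $\ell$. We compute
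\[
\|w\|^2_{L^2(\R^3)}=\frac1{2\ell+3}+\frac1{2\ell-1},\qquad q_\ell(w)=\frac{2\ell+1}{d^{2\ell+1}} .
\]
Theorem \ref{thmPos} then gives
\[
\lambda_j^\delta=\frac{(2\ell-1)(2\ell+3)}{2\,d^{2\ell+1}}\,\delta^{2\ell-1}(1+O(\delta)),\qquad j=1,\dots,2\ell+1 .
\]
So every positive odd power of $\delta$ occurs for a suitable contrast.

For $\kappa=-2$, the three dipole moments are orthogonal and satisfy $|p_i|^2=10\pi$. The eigenvalue $\mu_2=\mu_3=\mu_4$ has normalized eigenfunctions $v$ with $\nabla v(O)\neq0$, and we obtain
\[
\lambda^\delta_5=\mu_2+10\pi\mu_2^{-1}|\nabla v(O)|^2\,\delta+O(\delta^2).
\]
Thus the rate in \eqref{old} fails even after the indices are shifted. For $\kappa=-1$, we have $m=0$ and $\mathsf M=-8\pi\,\Id$, so that $\lambda_2^\delta=\mu_2-8\pi|\nabla v(O)|^2\delta^3+O(\delta^4)$.

\subsection{Contrasts close to a plasmonic value}

The additional eigenvalues are not confined to exact resonance. Fix $\kappa_0\ne-1$, $\kappa_0<0$, and let $\cN$ be the space of plasmons for $\kappa_0$. Here we choose its real orthonormal basis $w_1,\dots,w_m$ so that the matrix $(\int_\Xi\nabla w_i\cdot\nabla w_j)_{i,j}$ is diagonal, with entries $\nu_1,\dots,\nu_m>0$. We keep the notation $p_i=p(w_i)$.

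\begin{theorem}\label{thmDet}
Fix $t\in\R$ and take $\kappa=\kappa_0+t\delta^2$. Let $\lambda_0\in\R$, let $v_1,\dots,v_J$ be a real orthonormal basis of $\ker(A^0-\lambda_0)$, and set $I_0:=\{i\;|\;t\nu_i=\lambda_0\}$. For small $\delta$, a fixed neighbourhood of $\lambda_0$ contains exactly $\#I_0+J$ eigenvalues of $A^\delta$. They are of the form $\lambda_0+s\,\delta^{1/2}+O(\delta)$, where $s$ runs through the eigenvalues of
\[
\mathsf S:=\begin{pmatrix}0&b\\b^\top&0\end{pmatrix},\qquad b:=\big(p_i\cdot\nabla v_j(O)\big)_{i\in I_0,\ 1\le j\le J}.
\]
\end{theorem}

\begin{proof}
With $\tau_0=(1-\kappa_0)^{-1}$, we have $\tau=\tau_0+\delta^2\vartheta(\delta)$, where $\vartheta$ is analytic and $\vartheta(0)=t\tau_0^2$. So \eqref{system} holds with the operator $L_0$ of the contrast $\kappa_0$ and with $W-\vartheta$ in place of $W$. Since $Y=\cH$, the operator $W-\vartheta$ is still bounded from $\cH$ to $Y$. The proof of Proposition \ref{propRed} applies unchanged, as it only uses the orthonormality of the $w_i$. Because $\tau_0^2P^\top P=\diag(\nu_i)$, we now have $N_{11}=\lambda\,\Id-t\diag(\nu_i)+O(\delta)$.

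The block of $N_{11}$ with indices outside $I_0$ is invertible near $(0,\lambda_0)$. In \eqref{matrix}, it is coupled to the other unknowns by entries of order $O(\delta^{1/2})$. Eliminating it leaves a symmetric matrix, holomorphic in $(\delta^{1/2},\lambda)$, equal to $(\lambda-\lambda_0)\Id+\delta^{1/2}\mathsf S+O(\delta)$. We apply Lemma A with the parameter $\delta^{1/2}$, and note that $\mathsf S$ and $-\mathsf S$ have the same eigenvalues.
\end{proof}

\noindent The limit spectrum is thus $\spec(A^0)\cup\{t\nu_1,\dots,t\nu_m\}$. For $t<0$ and $m\ge1$, some negative eigenvalues stay bounded, so the law $\delta^{-2}\mu$ is not uniform with respect to the contrast. When $t\nu_i$ meets a Dirichlet eigenvalue and $b\neq0$, the eigenvalues split at order $\delta^{1/2}$.

\section*{Appendix}

We record the elementary result on matrix pencils used above. Its second part relies on a theorem of Rellich \cite{Rel} (see also \cite{AKLM}). This theorem states that if a monic polynomial has coefficients depending analytically on a real parameter, and has only real roots for every value of the parameter, then its roots can be labelled locally as analytic functions.

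\begin{lemA}
(1) Let $N$ be a $\mathcal C^1$ family of real symmetric $n\times n$ matrices on $I=[z_0-\eta;z_0+\eta]$. Suppose that $\|N'(z)-\Id\|\le\theta\le1/2$ on $I$ and that $\|N(z_0)\|<\eta/2$. Let $e_1\le\dots\le e_n$ be the eigenvalues of $-N(z_0)$. Then there are $z_1\le\dots\le z_n$ in $I$ such that $\dim\ker N(z)=\#\{j\;|\;z_j=z\}$ for all $z\in I$, and
\[
z_j-z_0=(1+\theta_j)\,e_j\qquad\text{with}\quad\frac1{1+\theta}\le1+\theta_j\le\frac1{1-\theta}.
\]
(2) Let $N(\delta,z)$ be holomorphic near $(0,z_0)$, real symmetric for real arguments, and such that $N(0,z)=(z-z_0)\Id$. Then (1) applies for small real $\delta$, with a fixed $\eta$ and with $\theta=O(\delta)$. For small $\delta>0$, each $z_j(\delta)$ coincides with a function analytic near $\delta=0$.
\end{lemA}

\begin{proof}
(1) Let $e_j(z)$ be the $j$-th eigenvalue of $-N(z)$. By the min--max principle, its difference quotients lie in $[-1-\theta;-1+\theta]$. Since $|e_j(z_0)|<\eta/2$, it has exactly one zero $z_j$ in $I$, and this zero satisfies the stated relation.

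(2) The first claim follows from $\partial_zN=\Id+O(\delta)$ and $N(\delta,z_0)=O(\delta)$. By the Weierstrass preparation theorem, $\det N(\delta,z)$ is the product of a nonvanishing function and a monic polynomial of degree $n$ in $z$, with coefficients analytic in $\delta$. The order of a zero of $\det N(\delta,\cdot)$ is at least the dimension of the corresponding kernel. So, for small real $\delta$ of either sign, the roots of this polynomial are exactly the $n$ real numbers $z_j(\delta)$. By Rellich's theorem they can be labelled analytically. Finally, two analytic functions are either identical or strictly ordered on some interval $(0;\delta_0)$. Hence the increasing labelling agrees there with an analytic one.
\end{proof}

\end{document}
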